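\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\md}{\textsc{Metric Dimension}\xspace}
\newcommand{\gd}{\textsc{Geodesic Guarding}\xspace}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{%
  \begin{minipage}{0.96\textwidth}#1\\
  \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Metric Dimension Parameterized by Treewidth:\\ A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \md one looks for a few vertices of a graph such that the distances to them identify every vertex.
Bonnet and Purohit proved that, under the Exponential Time Hypothesis, the problem has no $f(\pw)n^{o(\pw)}$-time algorithm on $n$-vertex graphs of constant degree and pathwidth~$\pw$.
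Their proof requires a long case analysis of the pairs of vertices of the constructed graph.

We give a short and self-contained proof with no such analysis.
Gluing two copies of an arbitrary graph along a set of vertices, and attaching twins everywhere, turns \md into a domination problem.
That problem encodes satisfiability by a comparison of three path lengths.
The proof gives more than the theorem: \md is NP-complete on graphs of maximum degree at most~$16$ and bounded bandwidth.
\end{abstract}

\section{Introduction}

The \md problem goes back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}.
Its input is a graph and an integer~$k$, and the task is to choose at most $k$ vertices so that any two vertices of the graph differ in their distance to a chosen one.
It is NP-complete~\cite{GJ}, also on planar graphs~\cite{Diaz}, and can be solved in polynomial time on trees~\cite{Slater,HM} and outerplanar graphs~\cite{Diaz}.
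Hartung and Nichterlein~\cite{HN} show that it is W[2]-hard for the parameter~$k$, while Belmonte et al.~\cite{Belmonte} show that it is FPT for tree-length plus maximum degree.

The first lower bound for treewidth is due to Bonnet and Purohit~\cite{BP}.
They prove W[1]-hardness and, under the Exponential Time Hypothesis (ETH), exclude time $f(\pw)n^{o(\pw)}$ on graphs of constant degree.
Galby et al.~\cite{Galby} obtain W[1]-hardness for pathwidth plus feedback vertex set number, and Li and Pilipczuk~\cite{LP} obtain NP-hardness at pathwidth~$24$.
Chakraborty, Ordyniak, and Siebertz~\cite{COS} give a short reduction to planar graphs of pathwidth at most four.
These three reductions create vertices of unbounded degree, so they do not give the theorem of~\cite{BP}.
For the last one this is inherent, by~\cite{Belmonte}, as its graphs have tree-length two.

Benoit~\cite{Benoit} proves NP-hardness on graphs of treewidth two and pathwidth at most five.
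His construction also has bounded degree, and so provides a second proof of the theorem of~\cite{BP}.
Both proofs are long.
In particular, each has to work through the types of vertex pairs in its construction to see which ones the intended solution tells apart.

\subsection{Our contribution}

We reprove the theorem of Bonnet and Purohit, assuming only the NP-hardness of satisfiability.
The main new step is a \emph{mirror construction} (Section~\ref{sec:md}).
It applies to any graph, and disposes in a few lines of all the pairs that play no part in the encoding.
What remains is a domination problem, whose hardness needs a seven-vertex gadget for each variable and a single vertex for each clause, hung on nine paths (Section~\ref{sec:gd}).

Our constants are much larger than those of~\cite{Benoit,COS}.
On the other hand, our graphs have bounded bandwidth.
This parameter is listed as open in~\cite{Galby}, and we know of no earlier hardness result for it.

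Several ingredients are borrowed.
Twins are a standard way to force vertices into the solution, used for instance in~\cite{BP,LP,COS}.
The vertex $w_x$ of our variable gadget serves the same purpose as the gates of the forced set gadget of~\cite{BP}.
Testing the equality of two integers with three competing routes is an idea of Li and Pilipczuk~\cite{LP}, and our nine paths are their nine separator vertices, stretched out to keep the degree low.
The normal form for formulas comes from Tovey's cycles of implications~\cite{Tovey}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:outline} states the results and defines the intermediate problem, \gd.
Section~\ref{sec:gd} reduces satisfiability to it, and Section~\ref{sec:md} reduces it to \md.
Section~\ref{sec:persp} lists a few questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph notations}

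Graphs are finite, simple, and undirected.
The length of a path is its number of edges, and $\dist_G(u,v)$ is the least length of a $u$--$v$ path in~$G$.
We write $[m]$ for $\{1,\ldots,m\}$.

\subsection{Pathwidth and bandwidth}

A \emph{path-decomposition} is a sequence of vertex sets, called bags, such that every edge lies within a bag and every vertex belongs to a non-empty interval of bags.
The \emph{pathwidth} $\pw$ is the least $b$ for which bags of size at most $b+1$ suffice; it is an upper bound on the treewidth.
The \emph{bandwidth} is the least $b$ such that the vertices can be listed with the ends of each edge at most $b$ places apart.

A \emph{leveling of width $b$} gives each vertex an integer \emph{level}, so that the levels of adjacent vertices differ by at most one and each level holds at most $b$ vertices.
A graph with such a leveling has bandwidth and pathwidth at most $2b-1$: list the vertices level by level, and take the unions of two consecutive levels as bags.

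\subsection{Exponential Time Hypothesis and satisfiability}

The ETH~\cite{IPZ} says that \textsc{3-SAT} with $n$ variables needs time $2^{\Omega(n)}$.
We only use that it implies $\mathrm P\neq\mathrm{NP}$.
A CNF formula is \emph{tripartite} if its clauses come divided into three \emph{classes}, and every variable has exactly one occurrence, positive or negative, in each class.

\begin{lemma}\label{lem:sat}
Satisfiability of tripartite formulas is NP-hard.
\end{lemma}
\begin{proof}
Take any CNF formula and write each clause twice, so that each variable $x$ has an even number $d\geqslant 2$ of occurrences.
Replace these occurrences by new variables $x_1,\ldots,x_d$, keeping the signs.
The resulting clauses form class~$1$.
For $i\in[d]$, add the clause $\overline{x_i}\vee x_{i+1}$, where $x_{d+1}=x_1$, to class~$2$ if $i$ is even and to class~$3$ if $i$ is odd.
The added clauses say exactly that $x_1,\ldots,x_d$ are equal, so satisfiability is preserved.
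As $d$ is even, the two added clauses in which $x_i$ occurs are in different classes.
\end{proof}

\subsection{Metric dimension, resolved pairs, twins}

A vertex $s$ \emph{resolves} a pair $\{u,v\}$ if $\dist(s,u)\neq\dist(s,v)$.
A set is \emph{resolving} if every pair of distinct vertices is resolved by one of its members.

\defproblem{\md}{A connected graph $G$ and an integer $k$.}{Is there a resolving set of $G$ with at most $k$ vertices?}

The problem is clearly in NP.
Two vertices with the same neighborhood are \emph{twins}.
No third vertex resolves them, so every resolving set contains one of the two.

\section{Outline of the hardness proof of \md}\label{sec:outline}

Our goal is the following theorem.

\begin{theorem}[Bonnet and Purohit~\cite{BP}]\label{thm:main}
Assume the ETH.
Then for no computable function $f$ does \md have an $f(\pw)n^{o(\pw)}$-time algorithm on $n$-vertex graphs of constant degree.
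\end{theorem}

We derive it from a stronger statement.

\begin{theorem}\label{thm:np}
\md is NP-complete on graphs with maximum degree at most $16$, and with bandwidth and pathwidth at most $215$.
\end{theorem}

Indeed, an algorithm as in Theorem~\ref{thm:main} would run in polynomial time on these graphs, giving $\mathrm P=\mathrm{NP}$ and refuting the ETH.
The W[1]-hardness for pathwidth and treewidth follows too.
By Theorem~\ref{thm:np}, \textsc{Clique} reduces in polynomial time to instances of constant pathwidth, and such a reduction is in particular an FPT reduction.

Let $H$ be a connected graph in which each vertex is \emph{white} or \emph{black}.
We say that $u$ \emph{sees} $v$ if every shortest $u$--$v$ path is white, that is, has only white vertices, ends included.
(Compare with mutual visibility~\cite{DiStefano}, where one unobstructed shortest path is enough.)
The relation is symmetric.
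Moreover,
\begin{equation}\label{eq:prefix}
\text{if $u$ sees $v$, then $u$ sees every vertex $v'$ of every shortest $u$--$v$ path,}
\end{equation}
because each shortest $u$--$v'$ path then extends to a shortest $u$--$v$ path.
A \emph{guarding set} is a set $S$ of white vertices such that every white vertex is seen by a member of~$S$.

\defproblem{\gd}{A connected graph $H$ with white and black vertices, and an integer $k$.}{Is there a guarding set of $H$ with at most $k$ vertices?}

We first turn a tripartite formula into a graph $H$ in which a smallest guarding set has to pick a truth value for each variable, and a literal sees just the clauses that contain it.
We then glue two copies of $H$ along their black vertices.
A black vertex lets a path change copies at no cost, so a copy of $u$ resolves the two copies of $v$ precisely when $u$ sees~$v$.
Twins attached symmetrically to both copies resolve all the other pairs.

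Throughout, $r\in[3]$ is a class, $\sigma\in\{-1,0,1\}$ is a sign, and $p,q$ are indices of clauses.

\section{Hardness of \gd}\label{sec:gd}

Let $\varphi$ be a tripartite formula with $k\geqslant1$ variables and clauses $C_1,\ldots,C_m$.
We build, in polynomial time, a graph $H$ that has a guarding set of size at most $k$ if and only if $\varphi$ is satisfiable.

\subsection{Construction}

\subsubsection{Overall picture}

Set $L:=4m$.
For each $r$ and $\sigma$ there is a \emph{track} $T_r^\sigma$: a path whose vertices have, in order, the \emph{positions} $0,1,\ldots,(k+m)L$.
Its vertices are white if $\sigma=0$, and black otherwise.

There is one gadget for each variable and one for each clause.
The gadgets receive the positions $L,2L,\ldots,(k+m)L$, in any order.
A \emph{leg} is a new path from a vertex of a gadget to the vertex of a track that has the position of this gadget.
Its inner vertices have degree two and take the color of the track.
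All the legs will have length between $3m$ and $5m$.
See Figure~\ref{fig:H}.

\subsubsection{Clause gadget}

The gadget of a clause $C_p$ of class $r$ is a single white vertex $c_p$.
For each $\sigma$, it has a leg of length $L-\sigma p$ to $T_r^\sigma$.

\subsubsection{Variable gadget}

The gadget of a variable $x$ has a white triangle on $x,\overline x,t_x$, three white vertices $z_{x,1},z_{x,2},z_{x,3}$, and a black vertex $w_x$ adjacent to $t_x,z_{x,1},z_{x,2},z_{x,3}$.
For each $r$, let $C_q$ be the clause of class $r$ in which the variable occurs.
\begin{itemize}
\item We make $z_{x,r}$ adjacent to the literal, $x$ or $\overline x$, that belongs to $C_q$.
\item For each $\sigma$, we add a leg of length $L+\sigma q$ to $T_r^\sigma$. It starts at $z_{x,r}$ if $\sigma=0$, and at $w_x$ otherwise.
\end{itemize}
This completes the graph $H$, which is connected.

\begin{figure}[ht]
\centering
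\begin{tikzpicture}[font=\small,
  wh/.style={circle,draw,fill=white,inner sep=2.2pt},
  bl/.style={circle,draw,fill=black,inner sep=2.2pt},
  wp/.style={double,double distance=1.2pt},
  bp/.style={very thick}]
\draw[bp] (-1,1.1) -- (10.5,1.1) node[right] {$T_1^{-1}$};
\draw[wp] (-1,0.55) -- (10.5,0.55) node[right] {$T_1^{0}$};
\draw[bp] (-1,0) -- (10.5,0) node[right] {$T_1^{1}$};
\node[wh,label=above:{$x$}] (x) at (1,5) {};
\node[wh,label=above:{$\overline x$}] (nx) at (3,5) {};
\node[wh,label=left:{$t_x$}] (t) at (2,4.1) {};
\node[bl,label=above left:{$w_x$}] (w) at (2,3.1) {};
\node[wh,label=left:{$z_{x,1}$}] (z1) at (0,3.1) {};
\node[wh,label=right:{$z_{x,2}$}] (z2) at (3,3.8) {};
\node[wh,label=right:{$z_{x,3}$}] (z3) at (5,3.1) {};
\draw (x) -- (nx) -- (t) -- (x) (t) -- (w);
\draw (x) -- (z1) -- (w) (nx) -- (z2) -- (w) (nx) -- (z3) -- (w);
\node[wh,label=above:{$c_p$}] (c) at (8,3.1) {};
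\node[bl] (a1) at (2,1.1) {};
\node[wh] (a2) at (2,0.55) {};
\node[bl] (a3) at (2,0) {};
\node[bl] (b1) at (8,1.1) {};
\node[wh] (b2) at (8,0.55) {};
\node[bl] (b3) at (8,0) {};
\draw[bp] (w) -- node[left] {$L-q$} (a1);
\draw[wp] (z1) to[bend right=25] node[left,pos=0.35] {$L$} (a2);
\draw[bp] (w) to[bend left=60] node[right,pos=0.35] {$L+q$} (a3);
\draw[bp] (c) -- node[left] {$L+p$} (b1);
\draw[wp] (c) .. controls (6,2.8) and (6,1.3) .. node[left,pos=0.4] {$L$} (b2);
\draw[bp] (c) to[bend left=60] node[right,pos=0.35] {$L-p$} (b3);
\end{tikzpicture}
\caption{The tracks of class~$1$, a variable whose occurrence in class~$1$ is positive and lies in $C_q$, and a clause $C_p$ of class~$1$.
Thin lines are edges, double lines are white paths, and thick lines are black paths.
The six legs from the variable gadget to the other tracks are omitted.}
\label{fig:H}
\end{figure}

Let $y\in\{x,\overline x\}$, and let $r$ and $q$ be as above.
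Inside the gadget, $y$ is at distance $2$ from $w_x$.
Its only shortest path to $z_{x,r}$ inside the gadget is $y\,z_{x,r}$ if $y\in C_q$, and $y\,\overline y\,z_{x,r}$ otherwise.
In both cases this path is white.

\subsection{Correctness of the reduction}

We first check that it never pays to change tracks.

\begin{lemma}\label{lem:track}
Let $y\in\{x,\overline x\}$, and let $v$ be a vertex of a track $T$.
Every shortest $y$--$v$ path consists of a shortest path inside the gadget of $x$, the leg from this gadget to $T$, and a subpath of $T$.
\end{lemma}
\begin{proof}
Let $D$ be the absolute difference between the positions of the gadget and of $v$.
The route in the statement has length at most $2+5m+D$.
Both ends of a leg have the same position, so every $y$--$v$ path uses at least $D$ edges of tracks.
It also traverses an odd number of legs, since each leg joins a gadget to a track, and gadgets and tracks are linked by nothing else.
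With three legs or more, its length is at least $9m+D>2+5m+D$.
So a shortest path traverses exactly one leg, and the statement follows.
\end{proof}

The next two lemmas describe what the gadgets do.

\begin{lemma}\label{lem:clause}
A literal $y\in\{x,\overline x\}$ sees $c_p$ if and only if $y\in C_p$.
\end{lemma}
\begin{proof}
Let $r$ be the class of $C_p$, and let $C_q$ be the clause of class $r$ in which the variable $x$ occurs.
Let $D$ be the absolute difference between the positions of the gadgets of $x$ and $C_p$.
Set $\delta:=1$ if $y\in C_q$, and $\delta:=2$ otherwise.
A shortest $y$--$c_p$ path is a shortest path from $y$ to the far end of one of the three legs of $c_p$, followed by this leg.
By Lemma~\ref{lem:track}, the three options have lengths
\[
\begin{array}{ll}
2L+D+\delta & \text{through } T_r^0,\\[2pt]
2L+D+2+\sigma(q-p) & \text{through } T_r^\sigma, \text{ for } \sigma=\pm1.
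\end{array}
\]
The first route is white and the other two are not.
Hence $y$ sees $c_p$ if and only if $\delta<2-|q-p|$.
This means that $\delta=1$ and $p=q$, or equivalently that $y\in C_p$.
\end{proof}

\begin{lemma}\label{lem:private}
No vertex outside the triangle $\{x,\overline x,t_x\}$ sees $t_x$.
\end{lemma}
\begin{proof}
A white shortest path from outside the triangle to $t_x$ has to end with $z_{x,r}\,y\,t_x$, for some $r$ and some $y\in\{x,\overline x\}$.
Replacing $y$ by $w_x$ gives a shortest path that is not white.
\end{proof}

\subsubsection{Satisfying assignment $\Rightarrow$ guarding set of size $k$}

Let $S$ be the set of the $k$ true literals, and let $y\in S$ be the one of the variable $x$.
It sees its own triangle.
By Lemma~\ref{lem:track} it sees every vertex of the three white tracks.
By~\eqref{eq:prefix} it therefore sees the vertices $z_{x,r}$ and the legs that start at them.
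Each $c_p$ is seen by a true literal of $C_p$, by Lemma~\ref{lem:clause}.
The shortest path from this literal to $c_p$ is white, so it ends with the leg from $T_r^0$, where $r$ is the class of $C_p$.
By~\eqref{eq:prefix} this leg is seen as well.
There are no other white vertices, so $S$ is a guarding set.

\subsubsection{Guarding set of size at most $k$ $\Rightarrow$ satisfying assignment}

Let $S$ be a guarding set with $|S|\leqslant k$.
By Lemma~\ref{lem:private}, it meets each of the $k$ disjoint triangles $\{x,\overline x,t_x\}$.
It thus consists of exactly one vertex from each of them, and some assignment makes all the literals in $S$ true.
Every $c_p$ is seen by a member of $S$.
This member is not a vertex $t_x$, by Lemma~\ref{lem:private} and symmetry.
So it is a literal, and it belongs to $C_p$ by Lemma~\ref{lem:clause}.
Hence the assignment satisfies $\varphi$.

\section{Hardness of \md}\label{sec:md}

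We now transform an instance $(H,k)$ of \gd into an equivalent instance $(G,|V(H)|+k)$ of \md.
Until Section~\ref{sec:width}, the instance $(H,k)$ is arbitrary.

\subsection{Construction}

Take two copies of $H$, and write $v^0$ and $v^1$ for the copies of a vertex $v$.
Identify $v^0$ with $v^1$ for every black $v$, merging parallel edges.
Then, for every $v\in V(H)$, add two twins $f_v$ and $f'_v$ with neighborhood $\{v^0,v^1\}$.
This is the graph $G$.

\subsection{Correctness of the reduction}

\begin{lemma}\label{lem:mirror}
Let $v$ be a white vertex of $H$.
The vertices of $G$ that resolve $\{v^0,v^1\}$ are exactly the copies $u^0,u^1$ of the vertices $u$ that see $v$.
\end{lemma}
\begin{proof}
Exchanging the two copies of $H$ is an automorphism of $G$.
It swaps $v^0$ and $v^1$, and fixes the black vertices and all the vertices $f_u,f'_u$.
So none of the latter resolves the pair, and by symmetry it remains to consider $u^0$ for a white vertex $u$.

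Project $G$ onto $H$ by sending $a^0,a^1,f_a,f'_a$ to $a$, for each $a\in V(H)$.
An edge incident to some $f_a$ or $f'_a$ collapses to a vertex, and any other edge goes to an edge.
Therefore
\[
\dist_G(u^0,v^1)\ \geqslant\ \dist_H(u,v)\ =\ \dist_G(u^0,v^0).
\]
We show that equality holds if and only if $u$ does not see $v$.
If a shortest $u$--$v$ path has a black vertex, follow it in copy~$0$ up to that vertex and in copy~$1$ afterwards; this gives equality.
Conversely, a $u^0$--$v^1$ path of length $\dist_H(u,v)$ projects to a shortest $u$--$v$ path, with no edge collapsed.
It thus avoids all the $f_a$ and $f'_a$, and can only change copies at a black vertex.
\end{proof}

\subsubsection{Resolving set in $G$ $\Rightarrow$ guarding set in $H$}

Let $R$ be a resolving set of size at most $|V(H)|+k$.
It contains $f_v$ or $f'_v$ for each $v\in V(H)$.
So the set $S$ of white vertices with a copy in $R$ has size at most $k$.
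For every white $v$, some member of $R$ resolves $\{v^0,v^1\}$, and so some member of $S$ sees $v$, by Lemma~\ref{lem:mirror}.

\subsubsection{Guarding set in $H$ $\Rightarrow$ resolving set in $G$}

Let $S$ be a guarding set of size at most $k$, and let $R:=\{f_v : v\in V(H)\}\cup\{u^0 : u\in S\}$.
The only vertex at distance $0$ from $f_v$ is $f_v$, and the only vertices at distance $1$ are $v^0$ and $v^1$.
Hence a pair left unresolved by $R$ could only be $\{f'_u,f'_v\}$ with $u\neq v$, or $\{v^0,v^1\}$ with $v$ white.
The former is resolved by $f_v$, as $\dist_G(f_v,f'_v)=2<\dist_G(f_v,f'_u)$.
The latter is resolved by $u^0$ for any $u\in S$ that sees $v$, by Lemma~\ref{lem:mirror}.
So $R$ is a resolving set, and $|R|\leqslant|V(H)|+k$.

\subsection{$G$ has bounded degree and bandwidth}\label{sec:width}

\begin{lemma}\label{lem:width}
If $H$ is the graph of Section~\ref{sec:gd}, then $G$ has maximum degree at most $16$, and bandwidth and pathwidth at most $215$.
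\end{lemma}
\begin{proof}
In $H$, the vertex $w_x$ has four white and six black neighbors, so its degree in $G$ is $2\cdot4+6+2=16$.
All other vertices of $H$ have degree at most $5$, so all other vertices of $G$ have degree at most $2\cdot 5+2$.

Let the level of a track vertex be its position, and the level of a gadget vertex be the position of the gadget.
Fold each leg in two: the level of an inner vertex is the position of the gadget plus the distance, along the leg, to the nearer end.
This added term lies between $1$ and $5m/2<L$.
The levels of adjacent vertices differ by at most one.
A level holds at most nine track vertices, together with either the at most seven vertices of one gadget, or at most two vertices from each of the at most nine legs of one gadget.
So we have a leveling of $H$ of width $27$.
Giving $v^0,v^1,f_v,f'_v$ the level of $v$ yields a leveling of $G$ of width $108$, and $2\cdot108-1=215$.
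\end{proof}

The graph $G$ is computed from $\varphi$ in polynomial time, and has a resolving set of size at most $|V(H)|+k$ if and only if $\varphi$ is satisfiable.
With Lemmas~\ref{lem:sat} and~\ref{lem:width}, this proves Theorem~\ref{thm:np}, and hence Theorem~\ref{thm:main}.\qed

\section{Perspectives}\label{sec:persp}

We made no attempt to optimize the constants.
What is the least bandwidth for which \md is NP-hard, and is there an equally short proof for subcubic graphs of bounded pathwidth?

The mirror construction at most quadruples the size of the bags of any decomposition, so it may shorten other hardness proofs for width parameters.
It does, however, put a linear number of vertices in the solution.
It therefore says nothing about the parameter treewidth plus solution size, which Bonnet and Purohit also ask about~\cite{BP}.

\end{document}
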